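\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Smallest gaps: a short proof]{A short proof of the Poisson limit for the smallest gaps between Gaussian zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, G\"otze and Yao showed that the rescaled smallest gaps between zeros of a smooth stationary Gaussian process, marked by their positions, have a Poisson limit. We give a short proof that does not use the vanishing and clustering theorems for the correlation functions of zeros. The idea is to keep only the gaps near which the second derivative does not vanish. Rolle's theorem forces these gaps apart, and the other gaps have small Kac--Rice weight. The proof needs only $C^2$ sample paths and a covariance kernel that tends to zero.
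\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a centered stationary Gaussian process $f$ on $\R$ with covariance kernel $\kappa(x-y)=\E[f(x)f(y)]$. Our standing assumption is that
\begin{equation}\label{hyp}
f \text{ has } C^2 \text{ sample paths},\qquad \kappa(0)>0,\qquad \lim_{|x|\to\infty}\kappa(x)=0.
\end{equation}
By Bulinskaya's lemma \cite[Chapter 1]{AW}, a $C^1$ process with bounded one-dimensional densities almost surely has only simple zeros. Hence $Z_R:=f^{-1}(0)\cap[0,R]$ is a finite set, say $z_1<z_2<\dots<z_{|Z_R|}$. We record its gaps and their positions in the point process
$$
\mathcal S_R:=\sum_{1\le i<|Z_R|}\delta_{(R^{1/2}(z_{i+1}-z_i),\,z_i/R)}.
$$
The limit of $\mathcal S_R$ depends on $\kappa$ only through the constant
\begin{equation}\label{alpha}
\alpha_0:=\frac{\E[f''(0)^2\mid f(0)=f'(0)=0]}{8\pi\sqrt{\det\Cov(f(0),f'(0))}}.
\end{equation}

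\begin{thm}\label{main}
Assume \eqref{hyp}. Then $\mathcal S_R$ converges in distribution, as $R\to\infty$, to the Poisson process on $(0,\infty)\times[0,1]$ with intensity $\alpha_0\,u\,du\,ds$. More precisely, let $a>0$ and let $\varphi:(0,\infty)\times[0,1]\to[0,1]$ be a Borel function with $\varphi(u,s)=0$ for $u>a$. Then
\begin{equation}\label{goal}
\lim_{R\to\infty}\E\prod_{(u,s)\in\mathcal S_R}\big(1-\varphi(u,s)\big)=e^{-\lambda},
\qquad
\lambda:=\alpha_0\iint\varphi(u,s)\,u\,du\,ds.
\end{equation}
\end{thm}

With $\varphi=1-e^{-g}$, \eqref{goal} is the convergence of Laplace functionals, which gives convergence in distribution \cite[Chapter 4]{Ka}. It also gives joint convergence of the numbers of points in finitely many bounded Borel sets. One may add to $\mathcal S_R$ the gap that straddles $R$. This affects the product in \eqref{goal} only if $f$ vanishes in $[R-aR^{-1/2},R]$, an event whose probability tends to $0$.

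Write $\sigma_k$ for the $k$-th smallest gap of $Z_R$ and $\pi_k$ for its left endpoint.

\begin{cor}\label{cor}
For each $k\ge1$, the pair $\big(\sqrt{\alpha_0R/2}\,\sigma_k,\ \pi_k/R\big)$ converges in distribution to a pair of independent random variables. The first has density $2y^{2k-1}e^{-y^2}/(k-1)!$ on $(0,\infty)$, and the second is uniform on $[0,1]$.
\end{cor}

The Poisson limit and its corollary are due to Feng, G\"otze and Yao \cite{FGY}, who assume that $f$ is smooth and that $\kappa$ and all its derivatives tend to $0$. (The factor $2$ in the density is omitted in \cite[Corollary 1]{FGY}.) Theirs is the only earlier proof we know of. It deletes each small gap that has another one within distance $R^{1/4}$, and bounds the $k$-point function of what remains by integrals of the $2k$-, $(2k+1)$- and $(2k+2)$-point functions of the zeros. These are estimated with the theorems of Ancona and Letendre \cite[Theorems 1.13 and 1.14]{AL}, which describe correlation functions of every order near all the diagonals and at long range. Our proof uses neither theorem, and never considers a correlation function where three points come together.

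Here is the plan. Fix a small $\eta>0$, independent of $R$. Among the pairs of zeros $x<y$ with $y-x\le aR^{-1/2}$, we keep those for which
$$
f''\ \text{has no zero in}\ [x,x+2\eta].
$$
This rule has two consequences. First, by Rolle's theorem the pairs we keep are more than $\eta$ apart. Their factorial moments are therefore integrals of a bounded function, and the limit can be read off from a Gaussian vector with $k$ asymptotically independent blocks (Lemma \ref{moments}). Second, the Kac--Rice weight of a close pair is essentially proportional to $f''(x)^2$, which is small when $f''$ vanishes nearby. So few pairs are lost (Lemma \ref{loss}). Bonferroni's inequality then gives \eqref{goal}, on letting $R\to\infty$ and afterwards $\eta\to0$.

Several ingredients are borrowed. Thinning the small gaps before computing moments is Soshnikov's method for determinantal processes \cite{So}, followed in \cite{FGY}; what changes here is the thinning rule. The difference quotients in \S\ref{sec2} are the first-order case of the divided differences in \cite{AL}. Lemma \ref{nondeg} is well known (compare \cite[Lemma 2.10]{AL}), and \eqref{anderson} is a special case of Anderson's inequality \cite{An}. Passing from several nearby zeros to a small higher derivative is a classical way to bound moments of the number of zeros \cite[Chapter 3]{AW}.

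The law of a single short interval between zeros was studied long ago by Longuet-Higgins \cite{LH}. Poisson limits for the smallest distances between complex zeros were obtained by Michelen and Yakir \cite{MY} for random polynomials, and by Feng and Yao \cite{FY} for Gaussian analytic functions. The largest gaps between real zeros, which call for different methods, are treated by Feng and Muirhead \cite{FM}.

\bigskip

\emph{Notation}. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable under the unconditioned law of $f$. The spaces $C(\R)$ and $C^2(\R)$ carry their topologies of locally uniform convergence.

\section{Correlation functions of zeros}\label{sec2}

This section gives the Kac--Rice formula for $k$ separated pairs of zeros and estimates its two factors, the density and the conditional expectation.

Put $J(x):=(f(x),f'(x),f''(x))$. Almost sure convergence of Gaussian variables implies convergence in $L^2$, so $f'$ and $f''$ are also mean-square derivatives, and $\kappa\in C^4$. By stationarity, each coordinate of $J(x)$ is approximated in $L^2$, uniformly in $x$, by fixed finite linear combinations of translates $f(x+t)$. Thus \eqref{hyp} implies
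\begin{equation}\label{decay}
\Cov(J(x),J(y))\to0\quad\text{as }|x-y|\to\infty.
\end{equation}

\begin{lem}\label{nondeg}
If $t_1,\dots,t_n$ are distinct, then $(J(t_1),\dots,J(t_n))$ is nondegenerate. In particular, $\alpha_0>0$.
\end{lem}

\begin{proof}
Write $\kappa(x)=\int e^{\mathrm{i}\theta x}\,d\nu(\theta)$. The measure $\nu$ has mass $\kappa(0)>0$. It has no atoms, because
$$
\nu(\{\theta\})=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\kappa(x)e^{-\mathrm{i}\theta x}\,dx=0.
$$
A nontrivial linear combination of the coordinates has variance $\int|\Psi|^2d\nu$, where $\Psi(\theta)=\sum_jP_j(\theta)e^{\mathrm{i}\theta t_j}$ with polynomials $P_j$ that are not all zero. Such a $\Psi$ is a nonzero entire function and has only countably many zeros. So the variance is positive.
\end{proof}

Let $U\subset\R^n$ be the set of points with distinct coordinates, and let $F(t):=(f(t_1),\dots,f(t_n))$. The Gaussian field $F$ is $C^1$, and $F(t)$ is nondegenerate for $t\in U$. Almost surely $\det F'(t)=\prod_if'(t_i)$ is nonzero at every zero of $F$. Under these conditions the weighted Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW} states that
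\begin{equation}\label{KR}
\E\sum_{t\in U:\,F(t)=0}G(t,f'')=\int_U\E\Big[G(t,f'')\prod_{i=1}^n|f'(t_i)|\ \Big|\ F(t)=0\Big]\,p_{F(t)}(0)\,dt,
\end{equation}
where $p_{F(t)}$ is the density of $F(t)$. In \cite{AW}, $t$ is restricted to a compact set $K\subset U$ and $G$ is bounded and continuous. The two sides then define finite measures on the metric space $K\times C(\R)$, and these measures must coincide. Hence \eqref{KR} holds for every Borel function $G\ge0$ on $U\times C(\R)$.

Let $k\ge1$ and $\eta\in(0,1]$. We say that $(x,h)\in\R^k\times\R^k$ is \emph{$\eta$-separated} if $0<h_i\le\eta$ for all $i$ and $|x_i-x_j|>\eta$ for all $i\ne j$. The $2k$ points $x_i$, $x_i+h_i$ are then distinct. Set
$$
V=V(x,h):=\Big(f(x_i),\ \frac{f(x_i+h_i)-f(x_i)}{h_i}\Big)_{1\le i\le k},
\qquad
Q_i:=\frac{4|f'(x_i)f'(x_i+h_i)|}{h_i^2}.
$$
Let $p(x,h)$ be the density of $V$ at the origin, and let $\E_0$ denote expectation given $V=0$. The vector $(f(x_i),f(x_i+h_i))_i$ has density $p(x,h)/\prod_ih_i$ at the origin. So for weights $G=G(x,h,f'')\ge0$ that vanish unless $(x,h)$ is $\eta$-separated, \eqref{KR} with $n=2k$ becomes
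\begin{equation}\label{pairs}
\E\sum_{(x,h):\,V(x,h)=0}G=4^{-k}\int h_1\cdots h_k\;p(x,h)\;\E_0[G\,Q_1\cdots Q_k]\,dx\,dh.
\end{equation}

We begin with the density. Let $p_0:=\big(2\pi\sqrt{\det\Cov(f(0),f'(0))}\big)^{-1}$.

\begin{lem}\label{density}
Fix $k$ and $\eta$, and let $(x,h)$ range over $\eta$-separated configurations.
\begin{enumerate}
\item[(a)] There is $h_0>0$ such that $p(x,h)$ is bounded on $\{\max_ih_i\le h_0\}$.
\item[(b)] If $h\to0$ and $|x_i-x_j|\to\infty$ for all $i\ne j$, then
$$
p(x,h)\to p_0^k,\qquad p(x,h)\,\E_0\prod_{i=1}^kf''(x_i)^2\to(4\alpha_0)^k.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Take any sequence of $\eta$-separated configurations with $h\to0$. Pass to a subsequence along which each $x_i-x_j$ converges in $[-\infty,\infty]$, and put $i$ and $j$ in the same group when this limit is finite. The $i$-th difference quotient differs from $f'(x_i)$ by $o(1)$ in $L^2$, uniformly in $x_i$. By \eqref{decay}, the covariance matrix of $(V,f''(x_1),\dots,f''(x_k))$, suitably ordered, therefore converges to a block diagonal matrix with one block per group. Each block is the covariance matrix of the values of $J$ at points at least $\eta$ apart, so it is positive definite by Lemma \ref{nondeg}. Thus $p(x,h)=(2\pi)^{-k}(\det\Cov V)^{-1/2}$ has a finite limit along the subsequence. This proves (a).

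In case (b) the groups are singletons, and the limit is the covariance matrix of $k$ independent copies of $J(0)$. By Gaussian regression, both quantities in (b) are continuous functions of a positive definite covariance matrix. It remains to note that $p_0\,\E[f''(0)^2\mid f(0)=f'(0)=0]=4\alpha_0$ by \eqref{alpha}.
\end{proof}

We turn to the conditional expectation. For $t\in\R$, let $\chi(t)$ be the indicator of the event that $f''$ has no zero in $[t,t+2\eta]$, and put
$$
M(t):=\max_{[t,t+2]}|f''|,\qquad
\omega(t):=\max_{[t,t+2\eta]}f''-\min_{[t,t+2\eta]}f''.
$$
The maximum of a continuous Gaussian process over a compact interval has finite moments of all orders \cite[Chapter 2]{AT}. Also $\omega(0)\le2M(0)$, and $\omega(0)\to0$ as $\eta\to0$. By dominated convergence,
\begin{equation}\label{eps}
\varepsilon_k(\eta):=\|\omega(0)\|_{2k}\,\|M(0)\|_{2k}^{2k-1}\to0\quad\text{as }\eta\to0.
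\end{equation}

\begin{lem}\label{weight}
For every $\eta$-separated $(x,h)$,
\begin{gather}
\E_0\prod_{i=1}^k\chi(x_i)Q_i\le\|M(0)\|_{2k}^{2k},\label{w1}\\
\Big|\E_0\prod_{i=1}^k\chi(x_i)Q_i-\E_0\prod_{i=1}^kf''(x_i)^2\Big|\le2k\,\varepsilon_k(\eta).\label{w2}
\end{gather}
If $k=1$, we also have
\begin{equation}\label{w3}
\E_0[(1-\chi(x_1))Q_1]\le\varepsilon_1(\eta).
\end{equation}
\end{lem}

\begin{proof}
Suppose $V=0$, so that $f(x_i)=f(x_i+h_i)=0$. Taylor's formula at each of these two zeros gives $\xi_i,\xi_i'\in[x_i,x_i+h_i]$ with
$$
f'(x_i)=-\tfrac12h_if''(\xi_i),\qquad f'(x_i+h_i)=\tfrac12h_if''(\xi_i').
$$
Thus $Q_i=|f''(\xi_i)f''(\xi_i')|$. Writing $\chi_i,M_i,\omega_i$ for the values at $x_i$, we get $Q_i\le M_i^2$ and $|Q_i-f''(x_i)^2|\le2M_i\omega_i$. If $\chi_i=0$, then $|f''|\le\omega_i$ on $[x_i,x_i+2\eta]$, so both $Q_i$ and $f''(x_i)^2$ are at most $M_i\omega_i$. In all cases,
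\begin{equation}\label{path}
\chi_iQ_i\le M_i^2,\qquad|\chi_iQ_i-f''(x_i)^2|\le2M_i\omega_i,\qquad(1-\chi_i)Q_i\le M_i\omega_i.
\end{equation}
Replacing one factor at a time, we obtain
\begin{equation}\label{tele}
\Big|\prod_i\chi_iQ_i-\prod_if''(x_i)^2\Big|\le2\sum_{j=1}^kM_j\omega_j\prod_{i\ne j}M_i^2.
\end{equation}

Next, write $f=f_0+f_1$ with $f_1=\E[f\mid V]$. The two terms are independent centered Gaussian processes, and $f_0$ has the law of $f$ given $V=0$. Both $f_0+f_1$ and $f_0-f_1$ have the law of $f$. Any continuous seminorm $q$ on $C^2(\R)$ satisfies $2q(f_0)\le q(f_0+f_1)+q(f_0-f_1)$, so Minkowski's inequality gives
\begin{equation}\label{anderson}
\big(\E_0\,q(f)^{2k}\big)^{1/(2k)}\le\|q(f)\|_{2k}.
\end{equation}
Each $M_i$ and each $\omega_i$ is such a seminorm of $f$. Now apply H\"older's inequality with $2k$ factors, then \eqref{anderson} and stationarity. The first bound in \eqref{path} yields \eqref{w1}, the bound \eqref{tele} yields \eqref{w2}, and the last bound in \eqref{path} yields \eqref{w3}.
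\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $a$ and $\varphi$ as in the theorem, and $\eta\in(0,1]$. Take $R$ so large that $d_R:=aR^{-1/2}\le\eta$. A \emph{close pair} is a pair $(x,y)$ of points of $Z_R$ with $0<y-x\le d_R$. We call it \emph{regular} if $\chi(x)=1$, and \emph{irregular} otherwise.

If $(x,y)$ is regular, then by Rolle's theorem $x$ and $y$ are the only zeros of $f$ in $[x,x+2\eta]$. In particular they are successive zeros. Moreover, a close pair $(x',y')$ with $x\le x'\le x+\eta$ lies in that interval, so it equals $(x,y)$. Hence
\begin{equation}\label{apart}
\text{distinct regular pairs have left endpoints more than $\eta$ apart.}
\end{equation}

Let $N$ be the number of irregular close pairs.

\begin{lem}\label{loss}
We have $\displaystyle\lim_{\eta\to0}\limsup_{R\to\infty}\E N=0$.
\end{lem}

\begin{proof}
By \eqref{pairs} with $k=1$, \eqref{w3} and stationarity,
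$$
\E N\le\frac R4\int_0^{d_R}h\,p(0,h)\,\varepsilon_1(\eta)\,dh.
$$
Since $Rd_R^2=a^2$ and $p(0,h)\to p_0$ as $h\to0$, the right side tends to $a^2p_0\,\varepsilon_1(\eta)/8$. Now use \eqref{eps}.
\end{proof}

Give each regular pair $(x,y)$ the weight $\varphi(R^{1/2}(y-x),x/R)$. Let $T_k$ be the sum, over ordered $k$-tuples of distinct regular pairs, of the product of their weights. Put $T_0:=1$.

\begin{lem}\label{moments}
For every $k\ge1$, we have $\displaystyle\lim_{\eta\to0}\limsup_{R\to\infty}|\E T_k-\lambda^k|=0$.
\end{lem}

\begin{proof}
By \eqref{apart}, only $\eta$-separated configurations occur in $T_k$, so \eqref{pairs} applies. Substitute $x_i=Rs_i$ and $h_i=R^{-1/2}u_i$. Then $h_i\,dx_i\,dh_i=u_i\,ds_i\,du_i$, and
$$
\E T_k=\int_{\Omega_R}H(Rs,R^{-1/2}u)\prod_{i=1}^k\varphi(u_i,s_i)\,u_i\,du_i\,ds_i,
$$
where
$$
H(x,h):=4^{-k}\,p(x,h)\,\E_0\prod_{i=1}^k\chi(x_i)Q_i.
$$
The domain $\Omega_R\subset((0,a]\times[0,1])^k$ is defined by $|s_i-s_j|>\eta/R$ for $i\ne j$, and $s_i+R^{-3/2}u_i\le1$ for all $i$.

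Keep $\eta$ fixed. By Lemma \ref{density}(a) and \eqref{w1}, the integrand is bounded uniformly for large $R$. If the $s_i$ are distinct and less than $1$, as they are almost everywhere, then $(u,s)\in\Omega_R$ for large $R$ and $|Rs_i-Rs_j|\to\infty$ for $i\neq j$. At such a point, Lemma \ref{density}(b) and \eqref{w2} give
$$
\limsup_{R\to\infty}\big|H(Rs,R^{-1/2}u)-\alpha_0^k\big|\le2k\,(p_0/4)^k\,\varepsilon_k(\eta).
$$
Since $\iint\varphi(u,s)\,u\,du\,ds\le a^2/2$, the reverse Fatou lemma yields
$$
\limsup_{R\to\infty}|\E T_k-\lambda^k|\le2k\,(a^2p_0/8)^k\,\varepsilon_k(\eta).
$$
The right side tends to $0$ with $\eta$, by \eqref{eps}.
\end{proof}

We can now prove \eqref{goal}. Let $\Pi_R$ be the product in \eqref{goal}, and let $\widetilde\Pi_R:=\prod_j(1-w_j)$, where $w_j$ runs over the weights of the regular pairs. Both lie in $[0,1]$. When $N=0$, the regular pairs are exactly the gaps of $Z_R$ of length at most $d_R$, so $\Pi_R=\widetilde\Pi_R$. Hence $\E|\Pi_R-\widetilde\Pi_R|\le\E N$.

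The $k$-th elementary symmetric polynomial of the $w_j$ is $T_k/k!$. Bonferroni's inequality, applied to independent events with probabilities $w_j$, gives for every $m\ge1$
$$
\Big|\widetilde\Pi_R-\sum_{k<m}(-1)^k\frac{T_k}{k!}\Big|\le\frac{T_m}{m!}.
$$
Therefore
$$
\Big|\E\Pi_R-\sum_{k<m}\frac{(-\lambda)^k}{k!}\Big|\le\E N+\sum_{k\le m}\frac{|\E T_k-\lambda^k|}{k!}+\frac{\lambda^m}{m!}.
$$
The left side does not depend on $\eta$. Let $R\to\infty$ and then $\eta\to0$. By Lemmas \ref{loss} and \ref{moments},
$$
\limsup_{R\to\infty}\Big|\E\Pi_R-\sum_{k<m}\frac{(-\lambda)^k}{k!}\Big|\le\frac{\lambda^m}{m!}.
$$
Letting $m\to\infty$ gives \eqref{goal}, and Theorem \ref{main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
In \eqref{goal}, $\varphi$ need not vanish near $u=0$, so $\mathcal S_R$ converges as a point process on $[0,\infty)\times[0,1]$. As $\alpha_0>0$, the limit almost surely has infinitely many points, and their first coordinates are distinct. The point with the $k$-th smallest first coordinate is a continuous function of the configuration at every such limit, so it converges in distribution.

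In the limit process, the second coordinates are independent uniform marks. The number of points with $\sqrt{\alpha_0/2}\,u\le x$ is a Poisson variable with mean $x^2$. It is at least $k$ with probability $\int_0^x2y^{2k-1}e^{-y^2}\,dy/(k-1)!$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, New York, 2007.

\bibitem{AL} M. Ancona and T. Letendre, \emph{Zeros of smooth stationary Gaussian processes}, Electron. J. Probab. \textbf{26} (2021), no. 68, 1--81.

\bibitem{An} T. W. Anderson, \emph{The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities}, Proc. Amer. Math. Soc. \textbf{6} (1955), 170--176.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, Hoboken, 2009.

\bibitem{FGY} R. Feng, F. G\"otze and D. Yao, \emph{Smallest gaps between zeros of stationary Gaussian processes}, arXiv:2607.19660.

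\bibitem{FM} R. Feng and S. Muirhead, \emph{Poisson approximation of the largest gaps between zeros of a stationary Gaussian process}, arXiv:2605.22146.

\bibitem{FY} R. Feng and D. Yao, \emph{Smallest distances between zeros of Gaussian analytic functions}, arXiv:2604.26316.

\bibitem{Ka} O. Kallenberg, \emph{Random Measures, Theory and Applications}, Springer, Cham, 2017.

\bibitem{LH} M. S. Longuet-Higgins, \emph{The distribution of intervals between zeros of a stationary random function}, Philos. Trans. Roy. Soc. London Ser. A \textbf{254} (1962), 557--599.

\bibitem{MY} M. Michelen and O. Yakir, \emph{Limit law for root separation in random polynomials}, arXiv:2505.02723.

\bibitem{So} A. Soshnikov, \emph{Statistics of extreme spacing in determinantal random point processes}, Mosc. Math. J. \textbf{5} (2005), 705--719.

\end{thebibliography}

\end{document}
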